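\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\setlist{topsep=0ex,itemsep=0ex,parsep=0.4ex}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\rew}{rew}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\dep}{dep}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Beyond the degeneracy barrier for dominating $K_t$-models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{dominating $K_t$-model} is a sequence of disjoint connected subgraphs $T_1,\dots,T_t$ in which every vertex of $T_j$ has a neighbour in $T_i$ whenever $i<j$. Illingworth and Steiner disproved the dominating Hadwiger conjecture and left open whether graphs with no dominating $K_t$-model are $\cO(t)$-colourable. The best known bound, even for the fractional chromatic number, is $\cO(t\log^2t)$. It comes from degeneracy, which cannot give $o(t\log t)$.

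We prove that every graph with no dominating $K_t$-model has fractional chromatic number $\cO(t\sqrt{\log t})$. If the graph has at most $\exp(t^{0.99})$ vertices, then its chromatic number and list chromatic number are $\cO(t\sqrt{\log t}\,\log\log t)$. The main tool is an extension lemma for arbitrary precolourings of a small part of the graph.
\end{abstract}

\section{Introduction}

Hadwiger~\cite{Had} conjectured in 1943 that graphs with no $K_t$-minor are $(t-1)$-colourable. For decades the best general bound was $\cO(t\sqrt{\log t})$, obtained by greedy colouring from the theorem of Kostochka~\cite{Kos} and Thomason~\cite{Tho} on the degeneracy of these graphs. That theorem is tight, and the resulting obstacle is called the \emph{degeneracy barrier}. It was first passed for the fractional chromatic number $\chi_f$, which Reed and Seymour~\cite{RS} bounded by $2(t-1)$. Norin, Postle and Song~\cite{NPS} passed it for the chromatic number some twenty years later. After further progress~\cite{DP,LL}, Norin and Steiner~\cite{NS} proved a linear bound, with fractional colouring as one ingredient. OpenAI extended this to list colouring~\cite{OAlist} and disproved the original conjecture~\cite{OA}. Postle and Wood~\cite{PW} give explicit constants and an account of these developments.

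Much less is known for the following stronger structure, introduced by Illingworth and Wood~\cite{IW}. A \emph{dominating $K_t$-model} in a graph is a sequence $(T_1,\dots,T_t)$ of pairwise disjoint non-empty connected subgraphs such that, whenever $i<j$, each vertex of $T_j$ has a neighbour in $T_i$. Graphs without such a model can have arbitrarily large clique minors. The \emph{dominating Hadwiger conjecture} asserted that they are nevertheless $(t-1)$-colourable. This holds for $t\le5$~\cite{IW,D4CT}, but Illingworth and Steiner~\cite{IS} showed that it fails by a constant factor for large $t$. They left the order of magnitude open.

\begin{que}[Linear dominating Hadwiger]\label{que:linear}
Is every graph with no dominating $K_t$-model $\cO(t)$-colourable?
\end{que}

Two general results bear on this question, and we use both. The first extends a theorem of Duchet and Meyniel~\cite{DM}; its constant has been improved by Kawarabayashi, Wood and Yip~\cite{KWY}.

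\begin{thm}[Illingworth and Wood~\cite{IW}]\label{thm:IW}
Every $n$-vertex graph with no dominating $K_t$-model has an independent set of size at least $n/(2t)$.
\end{thm}

\begin{thm}[Gir\~ao, Norin, Tamitegama and Tan~\cite{GNTT}]\label{thm:GNTT}
There is a constant $C_0\ge1$ such that, for $t\ge2$, every graph with no dominating $K_t$-model is $C_0t\log^2t$-degenerate.
\end{thm}

Here too there is a degeneracy barrier: there are graphs of average degree $(1-o(1))t\log t$ with no dominating $K_t$-model~\cite{IW}. Theorem~\ref{thm:IW} does not by itself bound $\chi_f$, since graphs all of whose subgraphs have linear-sized independent sets can have unbounded fractional chromatic number~\cite{DOW}. To our knowledge, no bound better than $\cO(t\log^2t)$ has appeared even for $\chi_f$. Our main result passes the barrier.

\begin{thm}\label{thm:frac}
There is a constant $C$ such that, for $t\ge3$, every graph $G$ with no dominating $K_t$-model satisfies $\chi_f(G)\le Ct\sqrt{\log t}$.
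\end{thm}

The fractional colouring that we construct has small pair correlations. This allows it to be rounded to a proper colouring, even from lists.

\begin{thm}\label{thm:list}
There is a constant $C$ such that, for $t\ge3$, every $n$-vertex graph with no dominating $K_t$-model has list chromatic number at most
\[
Ct\sqrt{\log t}\,\log\log t+e^{C\sqrt{\log t}}\log n .
\]
\end{thm}

The first term is the larger whenever $\log n\le te^{-C\sqrt{\log t}}$ and $t$ is large, and so in particular for $n\le\exp(t^{0.99})$. For comparison, iterating Theorem~\ref{thm:IW} uses order $t\log t$ colours as soon as $n\ge t^{1.01}$.

These results fall short of Question~\ref{que:linear} in two ways. The bounds are not linear, and Theorem~\ref{thm:list} gives nothing new when $n$ is exponential in $t$. A similar restriction on $n$ arises, and is necessary, for triangle-free $d$-degenerate graphs. These have $\chi_f=\cO(d/\log d)$~\cite{Mar} and have chromatic number $o(d)$ when $\log n=o(d)$~\cite{BFSSZ}, but may need $d+1$ colours in general.

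\paragraph{Earlier methods.}
We connect dominating sets as Duchet and Meyniel~\cite{DM} did, after first merging most components by random sampling in the manner of Censor-Hillel, Ghaffari and Kuhn~\cite{CGK}. We also use the sampling argument of Karger, Klein and Tarjan~\cite{KKT}. Passing to one part of an unbalanced graph together with its whole boundary is an idea from~\cite{GNTT}, and obtaining expansion from an extremal choice goes back at least to Koml\'os and Szemer\'edi~\cite{KS}. Sampling from a fractional colouring is standard in recent work on small minor-free graphs; see~\cite{LL} and~\cite[\S2]{PW}.

\paragraph{Organisation.}
In \S\ref{sec:spread} we define spread independent sets and state the extension lemma (Lemma~\ref{lem:ext}). In \S\ref{sec:main} we deduce Theorems~\ref{thm:frac} and~\ref{thm:list} from it. The extension lemma is proved in \S\ref{sec:ext}.

\paragraph{High-level proof overview.}
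By duality, we need a heavy independent set for every weighting of the vertices. The difficulty is that the weights may lie on unboundedly many scales. We keep a family of well-separated scales and colour them from heaviest to lightest. When a scale $Z$ is reached, the set $X$ of coloured vertices is usually far smaller than $Z$, although each vertex of $Z$ may see most of the colours. The extension lemma says that a constant fraction of $Z$ can still be coloured, however $X$ was coloured.

If this fails, then a colour class of $X$ together with a light subset of $Z$ dominates all but a fraction of about $e^{-\sqrt{\log t}}$ of $Z$. So $\cO(\sqrt{\log t})$ such sets dominate essentially all of $Z$. The vertices of $X$ have large degree, and a sparse random subset of $Z$ dominates them. We want to remove $t$ successive dominating sets of this kind, and the real work is to make each one connected.

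The graph $G[Z]$ may have far more components than $X$ can link together. We must therefore keep discarding components, but not so many that $X$ ceases to be easy to dominate. A potential function balances these demands. When it is extremal, almost every component is met by a random colour class, and the others can be attached through vertices of $X$ whose loss does little harm or can be discarded cheaply.

\paragraph{AI declaration.}
The results were found, and the paper was written, by an AI system. The proofs have not been formally verified.

\section{Spread independent sets}\label{sec:spread}

Logarithms are natural, and $y(S)=\sum_{v\in S}y(v)$ for a weight function $y$. We write $N(S)$ for the set of vertices with a neighbour in $S$, and $N[S]=S\cup N(S)$. A graph with no dominating $K_t$-model has no larger one, so we assume throughout that $t$ is sufficiently large. Set
\[
L=e^{\sqrt{\log t}},\quad r=\bigl\lceil10^6\sqrt{\log t}\,\bigr\rceil,\quad k=10^4rt,\quad M=100k,\quad q=L/M,\quad B=L^{1001}.
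\]
Thus $M=\cO(t\sqrt{\log t})$. The number $L$ exceeds every fixed power of $\log t$, every fixed power of $L$ is $t^{o(1)}$, and
\begin{equation}\label{eq:r}
(1-1/400)^r\le L^{-2500},\qquad (20/L)^r\le t^{-10}.
\end{equation}

A random set $I$ of vertices is \emph{spread} if every vertex $u$ satisfies
\[
\bP(u\in I)\le q\qquad\text{and}\qquad\sum_v\bigl(\bP(u,v\in I)-q^2\bigr)_+\le qB.
\]
Here $z_+=\max\{z,0\}$, and the sum includes $v=u$. A \emph{spread independent set} is a spread random set that is always independent. A \emph{$\rho$-sample} of a set contains each of its elements independently with probability $\rho$.

\begin{lem}\label{lem:spread}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item A random subset of a spread set is spread, and so is a mixture of spread sets.
\item A $q$-sample is spread. So is a random set that always has at most $B$ elements and contains each vertex with probability at most $q$.
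\item Let $V_1,V_2$ be disjoint. If $I_1\subseteq V_1$ is spread, and $I_2\subseteq V_2$ is spread conditional on each outcome of $I_1$, then $I_1\cup I_2$ is spread.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because $z\mapsto z_+$ is increasing and convex, and (b) is immediate. In (c), the set $I_2$ is spread by (a), and $\bP(u\in I_1,\,v\in I_2)\le q^2$ for all $u\in V_1$ and $v\in V_2$.
\end{proof}

The next lemma is the heart of the paper. We defer its proof to \S\ref{sec:ext}.

\begin{lem}[Extension lemma]\label{lem:ext}
Let $G$ have no dominating $K_t$-model, and let $Z_0,X^1,\dots,X^M$ be pairwise disjoint, possibly empty, sets of vertices. Let $y\colon Z_0\to[1,L]$ satisfy $y(Z_0)\ge L^{901}\sum_c|X^c|$. Then, for some $c\in[M]$, there is a spread independent set $I\subseteq Z_0\setminus N(X^c)$ with $\bE\,y(I)\ge y(Z_0)/(5M)$.
\end{lem}

\section{Proofs of Theorems~\ref{thm:frac} and~\ref{thm:list}}\label{sec:main}

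In this section $G$ is an $n$-vertex graph with no dominating $K_t$-model, and $p=1/(10^6M)$.

\subsection{The fractional colouring}

The following lemma gives $\chi_f(G)\le1/p$ and so proves Theorem~\ref{thm:frac}.

\begin{lem}\label{lem:uniform}
There is a spread independent set $I$ in $G$ with $\bP(v\in I)\ge p$ for every vertex $v$.
\end{lem}

\begin{proof}
The laws of spread independent sets form a compact convex set. By the minimax theorem, it suffices to find, for each positive weight function $y$, a spread independent set $I$ with $\bE\,y(I)\ge p\,y(V(G))$.

For $i\in\mathbb Z$ let $V_i=\{v:L^i\le y(v)<L^{i+1}\}$. Choose a residue class modulo $1000$ such that the sets $V_i$ with $i$ in this class have total weight $W\ge y(V(G))/1000$. Call these sets \emph{blocks}. Let $n_i$ be the number of vertices in blocks $V_j$ with $j>i$. A block $V_i$ is \emph{good} if $y(V_i)\ge2L^{i+901}n_i$. A vertex of a block $V_j$ is counted in $n_i$ only for $i\le j-1000$, so the other blocks have total weight at most $4L^{-99}W\le W/2$.

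We grow $2M$ disjoint independent sets, called \emph{classes}, all initially empty. Treat the good blocks in decreasing order of index, performing up to $M$ steps for each block $V_i$. At the start of a step, let $U$ be the set of vertices of $V_i$ in no class. If $y(U)<y(V_i)/2$, move to the next block. Otherwise apply Lemma~\ref{lem:ext} to $U$, the weights $y/L^i$, and $M$ classes that have not yet been selected for this block. Add the resulting random set to the class that the lemma selects.

Each step adds weight at least $y(V_i)/(10M)$ in conditional expectation. Either all $M$ steps are performed with probability at least $1/2$, or half the weight of $V_i$ is covered with probability at least $1/2$. In both cases the expected covered weight in $V_i$ is at least $y(V_i)/20$.

Each class is enlarged at most once per block, so it is spread by Lemma~\ref{lem:spread}(a) and (c). A uniformly random class is therefore a spread independent set. Its expected weight is at least $W/(80M)\ge p\,y(V(G))$.
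\end{proof}

\subsection{The list colouring}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Let $I$ be given by Lemma~\ref{lem:uniform}. By Theorem~\ref{thm:GNTT}, we may order the vertices so that each has at most $d=C_0t\log^2t$ earlier neighbours. Put
\[
\lambda=\Bigl\lfloor\frac{pM}{4qB}\Bigr\rfloor\ge\frac M{L^{1003}},\qquad
m=\Bigl\lceil\frac2p\Bigl(\log\frac dM+\frac{\log4n}\lambda\Bigr)\Bigr\rceil .
\]
Then $\max\{M,2\log4n\}\le m\le\cO(M\log\log t)+L^{1004}\log4n$. So it suffices to colour $G$ from lists of size $4m$.

Declare each colour \emph{primary} or \emph{reserve}, independently and uniformly. By Hoeffding's inequality, a given list has fewer than $m$ colours of some kind with probability at most $2e^{-m/2}<1/n$. Fix an outcome in which this happens to no list, and keep exactly $m$ primary colours in each list. For each primary colour $c$ take an independent copy $I_c$ of $I$. A vertex is \emph{covered} if it lies in $I_c$ for some $c$ in its list. Giving each covered vertex such a colour is proper.

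Call a tuple $(u_1,\dots,u_\lambda)$ of vertices \emph{typical} if $\sum_{i<j}\bP(u_i,u_j\in I)\le\lambda p/2$. Let $U$ be any set of $M$ vertices. For every $u$ we have $\sum_{v\in U}\bP(u,v\in I)\le qB+q^2M\le2qB$. Hence the sum above has average at most $\lambda^2qB/M\le\lambda p/4$ over $U^\lambda$, and at least $M^\lambda/2$ tuples in $U^\lambda$ are typical.

Fix a typical tuple, and let $\pi_c$ be the probability that the colour $c$ covers at least one of its entries. Bonferroni's inequality gives
\[
\sum_c\pi_c\ge m\lambda p-m\sum_{i<j}\bP(u_i,u_j\in I)\ge m\lambda p/2 .
\]
So the whole tuple is uncovered with probability at most $e^{-m\lambda p/2}$. Now apply Markov's inequality to the number of uncovered typical tuples among the earlier neighbours of a vertex $v$. The probability that $v$ has at least $M$ uncovered earlier neighbours is at most
\[
2(d/M)^\lambda e^{-m\lambda p/2}\le1/(2n).
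\]
In some outcome this happens for no $v$. The uncovered vertices can then be coloured greedily with reserve colours.
\end{proof}

\begin{rmk}
For ordinary colouring the primary and reserve colours can be fixed in advance. The same proof, with $1/\varepsilon$ in place of $n$, then colours all but an $\varepsilon$-fraction of the vertices. Thus, in a graph of any order with no dominating $K_t$-model, $\cO(t\sqrt{\log t}\,\log\log t)$ colours suffice for all but a fraction $\exp(-t^{0.99})$ of the vertices.
\end{rmk}

\section{Proving the extension lemma}\label{sec:ext}

Suppose that the conclusion of Lemma~\ref{lem:ext} fails. We will find a dominating $K_t$-model. Let $X_0=X^1\cup\dots\cup X^M$, and say that the vertices of $X^c$ have \emph{colour} $c$. Delete all edges inside $X_0$. Whenever a vertex of $Z_0$ has several neighbours of one colour, keep just one of these edges. This changes neither $G[Z_0]$ nor the sets $Z_0\setminus N(X^c)$.

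For $Z\subseteq Z_0$, a \emph{component of $Z$} is the vertex set of a component of $G[Z]$. A set is \emph{small} if it has at most $ML^{1000}$ vertices and \emph{tiny} if it has at most $M/L$ vertices.

\subsection{The potential}

For $Z\subseteq Z_0$, let $a_c(Z)$ be the maximum of $\bE\,y(I)$ over spread independent sets $I\subseteq Z\setminus N(X^c)$. Let $a(Z)=\sum_{c\in[M]}a_c(Z)$. By assumption, $a(Z_0)<y(Z_0)/5$.

A non-empty set $J\subseteq Z$ is \emph{loose in $Z$} if it is small and each of its vertices has at most $3k$ neighbours in $Z\setminus J$ and at most $20k$ neighbours in $X_0$. Let $b(Z)$ be the maximum weight of a disjoint union $J_1\cup\dots\cup J_m\subseteq Z$ in which each $J_i$ is loose in $J_1\cup\dots\cup J_i$.

The functions $a_c$ and $b$ are increasing. They are also superadditive on disjoint sets with no edges between them; for $a_c$ this uses Lemma~\ref{lem:spread}(c). If $J$ is loose in $Z$, then $b(Z)\ge b(Z\setminus J)+y(J)$.

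\begin{claim}\label{cl:ab}
Every $Z\subseteq Z_0$ satisfies $6b(Z)\le a(Z)$.
\end{claim}

\begin{proof}
Let $J_1,\dots,J_m$ attain $b(Z)$. Since $|J_i|\le te^r$, Theorem~\ref{thm:IW} lets us remove $2tr$ independent sets from $J_i$ so that at most $t$ vertices remain. Thus $G[J_i]$ is $k$-colourable. By splitting colour classes, partition $J_i$ into exactly $2k$ possibly empty independent sets of size at most $B$.

Independently for each $i$, with probability $1/3$ select one of these sets uniformly at random. Each vertex of $J_i$ is selected with probability $1/(6k)$. Discard it if it has a selected neighbour in $J_1\cup\dots\cup J_{i-1}$, which has conditional probability at most $1/2$. By Lemma~\ref{lem:spread} the result is a spread independent set, and it contains each vertex of $\bigcup_iJ_i$ with probability at least $1/(12k)$. Each such vertex lies outside $N(X^c)$ for at least $80k$ colours $c$. So $a(Z)\ge\frac{80}{12}b(Z)$.
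\end{proof}

We keep a set $K\subseteq[M]$ of unused colours. A \emph{$K$-state} is a pair $(Z,X)$ with $Z\subseteq Z_0$ and $X\subseteq\bigcup_{c\in K}X^c$. The vertices of $\bigcup_{c\in K}X^c$ outside $X$ are \emph{lost}. For $x\in X_0$ let $w_Z(x)=y(N(x)\cap Z)$, so that $w_Z(X^c)\le y(Z)$ for every $c$. Let $\sigma(Z)\in\{0,1\}$ indicate that all components of $Z$ are small. Let $\tau(X)\in\{0,1\}$ indicate that at most $10k$ colours occur in $X$. With $\theta=1/\log t$ and $\Lambda=L^{900}$, define the \emph{reward}, \emph{penalty} and \emph{deposit} of the state by
\begin{align*}
\rew(Z,X)&=\bigl(1+\sigma(Z)+\tau(X)\bigr)y(Z)+y(Z)^{1-\theta}+\frac1M\sum_{x\in X}w_Z(x)^{1-\theta},\\
\pen(Z,X)&=a(Z)+6b(Z)+\frac LM\sum_{x\text{ lost}}w_Z(x),\\
\dep(Z,X)&=\min\{g_1(Z,X),\,g_2(X)\}.
\end{align*}
Here
\[
g_1(Z,X)=\min\bigl\{e^4\Lambda|X|,\ (\Lambda|X|)^{1-\theta}y(Z)^\theta\bigr\}.
\]
If $|X|>ML^6$ then $g_2(X)=\infty$. Otherwise
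\[
g_2(X)=L^4|X|+\Psi(X),\qquad\text{where}\quad\Psi(X)=ML^{10}\prod_{c\in[M]}\bigl(1+|X\cap X^c|\bigr)^{120/M}.
\]
The \emph{potential} is $\Phi=\rew-\pen-\dep$, which is zero when $Z=\varnothing$. If $Z\ne\varnothing$, the \emph{ratio} of the state is $\Phi(Z,X)/y(Z)$.

Informally, the deposit pays in advance for losing vertices of $X$ whose degree has become low. The extra terms in the reward encourage us to keep only some of the components of $Z$ whenever this is affordable.

\begin{lem}\label{lem:step}
Let $|K|\ge M-k$, and let $(Z,X)$ be a $K$-state of ratio $\gamma\ge1/4$. Then there are a set $K'\subseteq K$ with $|K\setminus K'|\le4r$, a non-empty connected set $T\subseteq Z\cup X$, and a $K'$-state $(Z',X')$ of ratio at least $\gamma-1/(4t)$ such that
\[
Z'\cup X'\subseteq\bigl((Z\cup X)\cap N(T)\bigr)\setminus T.
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:ext} assuming Lemma~\ref{lem:step}]
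By Claim~\ref{cl:ab}, the $[M]$-state $(Z_0,X_0)$ has potential at least $y(Z_0)-2a(Z_0)-e^4\Lambda|X_0|\ge y(Z_0)/2$. Since $4rt\le k$, we may apply Lemma~\ref{lem:step} $t$ times in succession. The resulting sets $T$ form a dominating $K_t$-model, a contradiction.
\end{proof}

We record how $\Phi$ responds to deletions. The function $z\mapsto z^{1-\theta}$ is $1$-Lipschitz on $\{0\}\cup[1,\infty)$, and $\sigma$ and $\tau$ cannot decrease under deletions. This gives the following.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} Deleting a set $J$ from $Z$ lowers $\rew$ by at most $5y(J)$, and increases neither $\dep$ nor any of the three terms of $\pen$.
\item\label{D2} Deleting a vertex $x$ from $X$ lowers $\rew-\pen$ by at most $2Lw_Z(x)/M$, and does not increase $\dep$.
\item\label{D3} Deleting a colour $c$ from $K$, and $X^c$ from $X$, lowers $\Phi$ by at most $y(Z)/M$.
\end{enumerate}

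\subsection{Optimal states}

The rest of the paper proves Lemma~\ref{lem:step}. By passing to subsets, we may assume that no $K$-state $(Z',X')$ with $\varnothing\ne Z'\subseteq Z$ and $X'\subseteq X$ has larger ratio than $(Z,X)$. Write $Y=y(Z)$, $w=w_Z$ and $D=M\Lambda/(4L)$.

A \emph{class} is now a set $X\cap X^c$ with $c\in K$. For a \emph{random class}, $c$ is chosen uniformly from $K$, independently of all earlier choices. We are in the \emph{main case} if $\dep(Z,X)=g_1(Z,X)$, and in the \emph{narrow case} otherwise. In the narrow case $|X|\le ML^6$.

\begin{claim}\label{cl:basic}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every $J\subseteq Z$ satisfies $a(Z)-a(Z\setminus J)\le5y(J)$. No set is loose in $Z$. Each vertex of $Z$ has at most $5M/L$ lost neighbours, and so at most $2k$ neighbours in $X_0\setminus X$.
\item Every $x\in X$ has $w(x)\ge ML^3/2$. In the main case, $\Lambda|X|\le6Y$ and every $x\in X$ has $w(x)\ge D$.
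\item Each small component $Q$ of $Z$ has neighbours in at least $18k$ classes. The probability that $Q$ has no neighbour in any of $r$ random classes is at most $L^{-2500}$, and is at most $t^{-10}$ if $Q$ is tiny.
\end{enumerate}
\end{claim}

\begin{proof}
(a) Optimality gives $\Phi(Z,X)-\Phi(Z\setminus J,X)\ge\gamma y(J)\ge0$. By~\ref{D1}, each of the three terms of $\pen$ therefore falls by at most $5y(J)$ when $J$ is deleted. Apply this to an arbitrary set, a loose set and a single vertex, respectively.

(b) By optimality and~\ref{D2}, deleting $x$ lowers $\dep$ by at most $2Lw(x)/M$. In the narrow case it lowers $\dep$ by at least $L^4$. In the main case $g_1(Z,X)\le\rew(Z,X)\le5Y$, which implies $\Lambda|X|\le6Y$. So both expressions in the definition of $g_1$ fall by at least $\Lambda/2$ when $|X|$ falls by one. Hence $w(x)\ge D\ge ML^3/2$.

(c) Since $Q$ is not loose, one of its vertices has more than $20k$ neighbours in $X_0$, and hence at least $18k$ in $X$. With~\eqref{eq:r} this gives the first two assertions. Now let $Q$ be tiny, so that $q|Q|\le1$. Choosing each singleton in $Q\setminus N(X^c)$ with probability $q$ shows that $a_c(Q)\ge q\,y(Q\setminus N(X^c))$. On the other hand, $a(Q)\le a(Z)-a(Z\setminus Q)\le5y(Q)$. So some $v\in Q$ lies outside $N(X^c)$ for at most $5/q=5M/L$ colours $c$. By (a), a random class contains no neighbour of $v$ with probability at most $20/L$. Apply~\eqref{eq:r} again.
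\end{proof}

A \emph{split} is a partition of $Z$ into sets $Z_1,\dots,Z_m$, each a possibly empty union of components. We always write $X_i=X\cap N(Z_i)$; these sets cover $X$ by Claim~\ref{cl:basic}(b). The \emph{gain}, \emph{cost} and \emph{excess} of the split are, respectively,
\[
\sum_i\rew(Z_i,X_i)-\rew(Z,X),\qquad\sum_i\dep(Z_i,X_i)-\dep(Z,X),\qquad\sum_i|X_i|-|X| .
\]
The last term of $\pen$ is additive over a split, and the other two are superadditive. Hence
\begin{equation}\label{eq:split}
\sum_i\Phi(Z_i,X_i)\ge\Phi(Z,X)+\text{gain}-\text{cost}.
\end{equation}
By optimality, \emph{the gain of every split is at most its cost}. For $\alpha,\beta\ge0$, concavity gives
\begin{equation}\label{eq:concave}
\alpha^{1-\theta}+\beta^{1-\theta}-(\alpha+\beta)^{1-\theta}\ge\theta\min\{\alpha,\beta\}^{1-\theta}.
\end{equation}
Every term of the reward contributes non-negatively to the gain. We use three estimates.
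\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} A split $Z_1,Z_2$ has gain at least $\min\{y(Z_1),y(Z_2),t^3\}/L$.
\item\label{S2} A split $Z_1,Z_2$ has cost at most $\dep(Z_1,X_1)$. This is at most $e^4\Lambda|X_1|$, and is at most $ML^{800}$ if $|X_1|\le ML^6$.
\item\label{S3} In the main case, the cost of any split is at most $e^4\Lambda$ times its excess.
\end{enumerate}
Indeed, \ref{S1} follows from~\eqref{eq:concave} since $t^\theta=e$. For~\ref{S2}, use $\dep(Z_2,X_2)\le\dep(Z,X)$, and note that $\Psi(X_1)\le ML^{10}(1+L^6)^{120}$ by the AM--GM inequality when $|X_1|\le ML^6$. For~\ref{S3}, view $g_1$ as a function of $(|X|,y(Z))$. It is concave and homogeneous of degree one, hence superadditive, and it is $e^4\Lambda$-Lipschitz in the first variable.

\subsection{A dominating set with few components}

\begin{claim}\label{cl:dom}
There are a set $A\subseteq Z$ with $y(A)\le Y/(10^3t)$ and a union $H_0$ of at most $2r$ classes such that $Z\subseteq N[A\cup H_0]$, $X\subseteq N(A)$, and at most $6Y/(ML^{1000})$ components of $G[A\cup H_0]$ are disjoint from $X$.
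\end{claim}

\begin{proof}
We build $T=A\cup H_0$ at random in two stages, starting from the empty set.

\emph{Stage 1.} Perform $r$ rounds as follows. Let $J=Z\setminus N[T]$, take a random class $X\cap X^c$, and sample a spread independent set $I$ attaining $a_c(Z\setminus J)$. Examine the vertices of $J$ in turn. Call a vertex \emph{free} if it has no neighbour in $X^c\cup I$ when examined, and in that case add it to $I$ with probability $q$. Finally add $I$ and $X\cap X^c$ to $T$.

Condition on the earlier rounds. Given $c$, the enlarged set $I$ is a spread independent subset of $Z\setminus N(X^c)$, by Lemma~\ref{lem:spread}. So the expected weight of the free vertices is at most $(a_c(Z)-a_c(Z\setminus J))/q$. By Claim~\ref{cl:basic}(a), the average of this over $c\in K$ is at most $10y(J)/L$. A vertex of $J$ stays outside $N[T]$ only if it is free or its neighbour of colour $c$ is lost. The latter has probability at most $10/L$. Thus the next set $J$ has expected weight at most $20y(J)/L$. Moreover, $\bE\,y(I)\le a(Z)/|K|\le10Y/M$.

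After the last round add $Z\setminus N[T]$ to $T$. Now $Z\subseteq N[T]$, and by~\eqref{eq:r},
\[
\bE\,y(T\cap Z)\le10rY/M+t^{-10}Y.
\]

\emph{Stage 2.} In each of $r$ rounds, add to $T$ two independent $(1/k)$-samples of $Z$ and a random class. Call a component of $G[T]$ \emph{rootless} if it is disjoint from $X$. As $Z\subseteq N[T]$, every rootless component after a round contains one from before it.

Consider a rootless component $C$ at the start of a round. Let $P$ be the set of vertices of $Z\cap N[C]$ with no neighbour in $T\setminus C$, and let $S=(Z\cap N[C])\setminus P$. Then $C\subseteq P$, and the sets $P$ of different components are disjoint. We show that, if $P$ is small, then with probability at least $1/200$ the round joins $C$ to $T\setminus C$ or to $X$.

If $|S|\ge k$, the first sample meets $S$ with probability at least $1/2$, which suffices. So assume $|S|<k$. Let $P'$ be the set of vertices of $P$ with at least $k$ neighbours in $Z\setminus N[C]$ or at least $k$ neighbours in $X$. If $|P'|<k$ and $P'\cap C=\varnothing$, then $P\setminus P'$ is non-empty, and each of its vertices has fewer than $k$ neighbours in each of $P'$, $S$, $Z\setminus N[C]$ and $X$. This makes $P\setminus P'$ loose, contrary to Claim~\ref{cl:basic}(a). Hence, with probability at least $1/2$, some $v\in P'$ lies in $C$ or in the first sample. Given this, with probability at least $1/100$, the second sample contains a neighbour of $v$ in $Z\setminus N[C]$ or the random class contains a neighbour of $v$. Since $Z\setminus N[C]\subseteq N[T\setminus C]$, either event joins $C$ as required.

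Let $\nu_i$ be the number of rootless components after $i$ rounds, and let $\nu^*=Y/(ML^{1000})$. At most $\nu^*$ of the sets $P$ are not small, so $\bE\nu_{i+1}-\nu^*\le(1-1/400)(\bE\nu_i-\nu^*)$. As $\bE\nu_0\le Y/t$, \eqref{eq:r} gives $\bE\nu_r\le2\nu^*$.

Finally, for each $x\in X$ with no neighbour in $T\cap Z$, add one such neighbour to $T$. This creates no new component. By Claim~\ref{cl:basic}(b), $|X|\le Y$ and each $x$ has at least $ML^2/2$ neighbours in $Z$. So the expected weight added is at most $Le^{-L^2}Y$. The samples have expected weight at most $2rY/k$, so in total $\bE\,y(T\cap Z)\le3Y/(10^4t)$. Markov's inequality gives an outcome satisfying both required bounds.
\end{proof}

\subsection{Linking the components}

Let $F$ be a union of components of $Z$, and let $H\subseteq X$. The \emph{$(F,H)$-pieces} are the non-empty intersections of $Z$ with the components of $G[(Z\setminus F)\cup H]$. Together with $F$ they form a split, the \emph{$(F,H)$-split}. Enlarging $H$ merges pieces and so cannot increase the excess. The aim of this subsection is the following claim.

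\begin{claim}\label{cl:link}
There are a union $F$ of components of $Z$ with $y(F)\le Y/2$, a union $H_1$ of at most $2r$ classes, and a set $H_2\subseteq X$ with $w(H_2)\le Y/L$ such that, whenever $H_1\cup H_2\subseteq H\subseteq X$, the $(F,H)$-split has excess and cost at most $Y/t^2$.
\end{claim}

\begin{proof}[Proof in the narrow case]
We take $F=H_2=\varnothing$ and find $H_1$ for which there is a single piece. We may assume that $Z$ has at least two components.

By~\ref{S2}, every split $Z_1,Z_2$ has gain at most $ML^{800}$. By~\ref{S1}, one of its sides therefore has weight at most $ML^{801}$. It follows that $Z$ has at most $t^2$ components, of which at most $3L^{802}$ are not tiny and at most one is not small. In particular there is a small component, so $\tau(X)=0$ by Claim~\ref{cl:basic}(c). If a component $Q$ that is not small had neighbours in at most $10k$ classes, then splitting it off would gain $y(Q)>ML^{800}$ through $\tau$. So every component has neighbours in more than $10k$ classes.

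We next show that at least $k$ colours occur in $X_1\cap X_2$, for every split into non-empty sets $Z_1,Z_2$. Suppose not. Write $n_c=|X\cap X^c|$ and $n_{i,c}=|X_i\cap X^c|$, and put
\[
u_{i,c}=\log\frac{1+n_c}{1+n_{i,c}}\ge0,\qquad U_i=\frac1M\sum_{c\in[M]}u_{i,c}.
\]
Then $\Psi(X_i)=e^{-120U_i}\Psi(X)$. We may assume $U_1\ge U_2$. There are $9k$ colours $c$ that occur in $X_1$ but not in $X_1\cap X_2$. Each of them satisfies
\[
u_{2,c}=-\log\Bigl(1-\frac{n_{1,c}}{1+n_c}\Bigr)\ge\frac{n_{1,c}}{1+n_c}\ge\tfrac12e^{-u_{1,c}} .
\]
Set $z=e^{-12U_1}$. Jensen's inequality gives $U_2\ge\frac9{200}e^{-100U_1/9}\ge z/25$. As $U_1\ge U_2$, this forces $U_1\ge1/50$, and so $z^9\le1/4$. Hence
\[
2e^{-120U_1}+e^{-120U_2}\le2z^{10}+e^{-4z}\le z/2+(1-z/2)=1 .
\]
Thus $\Psi(X_1)+\Psi(X_2)\le\Psi(X)-\Psi(X_1)\le\Psi(X)-ML^{10}$. Since $|X_1\cap X_2|\le ML^6$, we get $g_2(X_1)+g_2(X_2)\le g_2(X)$. So the split has cost at most zero and positive gain, a contradiction.

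Now add $2r$ random classes to $H_1$, one at a time. After the first $r$, every piece either has a neighbour in $H_1$ or is a single component with no such neighbour. By Claim~\ref{cl:basic}(c), the expected number of pieces is then at most $2rL^6+3L^{802}+t^{-8}\le L^{803}$. While there are at least two pieces, the previous paragraph shows that a further random class merges any given piece with another with probability at least $1/100$. So each further class multiplies the expectation of the number of pieces minus one by at most $1-1/200$. By~\eqref{eq:r}, some outcome has a single piece.
\end{proof}

For the main case we need two more consequences of optimality. The first says that heavy sets have large boundaries.

\begin{claim}\label{cl:boundary}
In the main case, every split $Z_1,Z_2$ with $y(Z_1),y(Z_2)\ge D$ has $|X_1\cap X_2|\ge ML^3$.
\end{claim}

\begin{proof}
Suppose that $u=|X_1\cap X_2|<ML^3$ and $y(Z_1)\le y(Z_2)$. By~\ref{S1} and~\ref{S3}, $\min\{y(Z_1),t^3\}\le e^4\Lambda Lu<t^3$. Hence $y(Z_1)\le e^4\Lambda Lu$. By Claim~\ref{cl:basic}(b), $|X_1\setminus X_2|\le My(Z_1)/D\le4e^4L^2u$, and so $|X_1|\le ML^6$. By~\ref{S2} the cost is at most $ML^{800}$. But by~\ref{S1} the gain is at least $D/L>ML^{800}$.
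\end{proof}

The second says that small components have many neighbours in $X$, compared with the harm done by losing them.

\begin{claim}\label{cl:supply}
In the main case, if $|X|\ge Y/t^4$, then there is a real number $s\ge t^{-5}$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|X\cap N(Z_1)|\ge s\,y(Z_1)$ for every union $Z_1$ of small components of $Z$, and
\item the sum of $w(x)$ over all $x\in X$ with $w(x)\le t^{12}$ is at most $ML^{1003}sY$.
\end{enumerate}
\end{claim}

\begin{proof}
If $\sigma(Z)=0$, take $s=1/(e^4\Lambda)$. The split $Z_1,Z\setminus Z_1$ gains at least $y(Z_1)$ through $\sigma$, so (a) follows from~\ref{S2}. Part (b) holds because $w(X)\le MY$.

If $\sigma(Z)=1$, take $s=|X|/(LY)$. Since $|X|\ge Y/t^4$, the deposit equals $g=(\Lambda|X|)^{1-\theta}Y^\theta$. By Claim~\ref{cl:basic}(b), $g\ge\Lambda|X|/2$. With $Z_2=Z\setminus Z_1$, we have
\[
\dep(Z_2,X_2)\le g\,\bigl(1-y(Z_1)/Y\bigr)^\theta\le g-\theta g\,y(Z_1)/Y .
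\]
The cost of this split is non-negative, so $e^4\Lambda|X_1|\ge\theta\Lambda|X|y(Z_1)/(2Y)$. This gives (a).

For (b), form a split by putting each component into $Z_1$ or $Z_2$ independently and uniformly. Its cost is at most $e^4\Lambda|X|$. Let $x\in X$ have $w(x)\ge2ML^{1001}$. Each component is small, so contributes at most $w(x)/2$ to $w(x)$. Therefore $\bE[w_{Z_1}(x)w_{Z_2}(x)]\ge w(x)^2/8$, and so $\bE\min_iw_{Z_i}(x)\ge w(x)/8$. By~\eqref{eq:concave}, $x$ contributes at least $\theta w(x)^{1-\theta}/(8M)$ to the expected gain. If also $w(x)\le t^{12}$, then $w(x)\le e^{12}w(x)^{1-\theta}$. Hence the sum in (b) is at most
\[
2ML^{1001}|X|+8e^{16}M\Lambda|X|/\theta\le ML^{1002}|X|=ML^{1003}sY.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:link} in the main case]
We first attach almost all small components to vertices of $X$, and then merge the resulting heavy pieces.

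\emph{Stage 1.} Let $H_1$ be the union of $r$ random classes, and start with $H_2=\varnothing$. Call a small component \emph{missed} if it has no neighbour in $H_1$.

If $|X|\ge Y/t^4$, do the following. By Claim~\ref{cl:supply}(a) and the max-flow min-cut theorem, each small component $Q$ has a probability distribution $\mu_Q$ on $X\cap N(Q)$ such that $\sum_Qy(Q)\mu_Q(x)\le1/s$ for all $x\in X$. For each missed component $Q$ that is not tiny, sample $x_Q$ from $\mu_Q$, and add it to $H_2$ if $w(x_Q)\le t^{12}$. These components have $y(Q)>M/L$. So Claim~\ref{cl:basic}(c) gives $\bP(x\in H_2)\le L^{-2499}/(Ms)$ for every $x$, and Claim~\ref{cl:supply}(b) gives $\bE\,w(H_2)=o(Y/L)$.

Whatever the size of $X$, let $F$ be the union of the small components with no neighbour in $H_1\cup H_2$, and let $f=|X\cap N(F)|$. Then $\bE\,y(F)\le L^{-2500}Y$. If $|X|<Y/t^4$, then $f<Y/t^4$. Otherwise, each component $Q$ in $F$ is tiny and missed, or has $w(x_Q)>t^{12}$. At most $MY/t^{12}$ vertices $x$ have $w(x)>t^{12}$, so in this situation
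\[
\bE f\le M\,\bE\,y(F)\le M\Bigl(t^{-10}Y+\frac{MY}{t^{12}s}\Bigr)=o(Y/t^4).
\]
In either situation we can fix an outcome with $y(F)\le Y/2$, $f\le Y/t^4$ and $w(H_2)\le Y/(2L)$.

No vertex of $H_1\cup H_2$ has a neighbour in $F$. So each $(F,H_1\cup H_2)$-piece contains either all neighbours in $Z$ of some vertex of $X$, or a component that is not small. Every piece therefore has weight at least $D$.

\emph{Stage 2.} Keep $F$ fixed, and let $\rho=1/(ML^2)$. In each of $r+1$ rounds, add a $\rho$-sample of $X$ to $H_2$. The expected increase in $w(H_2)$ is at most $(r+1)Y/L^2=o(Y/L)$. After $i$ rounds, let $h_i+1$ be the number of pieces, and let $\xi_i=\sum_{x\in X}(m_x-1)_+$, where $m_x$ is the number of pieces containing a neighbour of $x$.

Reveal the sample of round $i+1$ one vertex at a time. If $x$ is sampled, the number of pieces falls by the current value of $(m_x-1)_+$. This value can only decrease later, and the total fall is at most $h_i$. Hence
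\[
\bE\xi_{i+1}\le\bE h_i/\rho=ML^2\,\bE h_i .
\]
When there are at least two pieces, Claim~\ref{cl:boundary} shows that each piece has at least $ML^3$ neighbours in $X$ that also have a neighbour in another piece or in $F$. So $ML^3h_{i+1}\le2\xi_{i+1}+f$ always holds, and
\[
\bE h_{i+1}\le\frac2L\,\bE h_i+\frac f{ML^3}.
\]
As $h_0\le Y$, \eqref{eq:r} gives $\bE h_r\le t^{-10}Y+2f/(ML^3)$. Thus $\bE\xi_{r+1}=o(Y/t^4)$. Fix an outcome with $\xi_{r+1}\le Y/t^4$ and $w(H_2)\le Y/L$. For every $H\supseteq H_1\cup H_2$, the $(F,H)$-split has excess at most $\xi_{r+1}+f\le2Y/t^4$. By~\ref{S3}, its cost is at most $Y/t^2$.
\end{proof}

\subsection{The next branch set}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Take $A,H_0$ from Claim~\ref{cl:dom} and $F,H_1,H_2$ from Claim~\ref{cl:link}. Let $H=H_0\cup H_1\cup H_2$, and let $Z_1,\dots,Z_m$ be the $(F,H)$-pieces. Obtain $K'$ from $K$ by deleting the at most $4r$ colours used for $H_0$ and $H_1$.

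We have $w(H)\le(4r+1)Y$, so $|H|\le Y/(tL^3)$ by Claim~\ref{cl:basic}(b). The set $T^*=(A\setminus F)\cup H$ is a dominating set of $G'=G[(Z\setminus F)\cup H]$. It induces at most $|H|+6Y/(ML^{1000})\le2Y/(tL^3)$ components. If two of them lie in one component of $G'$, then, as $T^*$ is dominating, some two of them are joined by a path in $G'$ with at most two inner vertices. Add these vertices to $T^*$, and repeat until $T^*$ meets each component of $G'$ in a connected set.

Next, for each $i$ and each $x\in X_i$ with no neighbour in $T^*\cap Z_i$, add one such neighbour to $T^*$. This preserves connectedness. Since $X\subseteq N(A)$, the number of vertices added is at most the excess of the $(F,H)$-split. Altogether,
\[
y(T^*\cap Z)\le\frac Y{10^3t}+L\Bigl(\frac{4Y}{tL^3}+\frac Y{t^2}\Bigr)\le\frac Y{500t}.
\]
Let $T_i$ be the part of $T^*$ in the component of $G'$ containing $Z_i$. Put $Z_i'=Z_i\setminus T^*$ and $X_i'=X_i\setminus H$. Then $T_i$ is non-empty and connected, $(Z_i',X_i')$ is a $K'$-state, and $Z_i'\cup X_i'\subseteq N(T_i)\setminus T_i$.

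It remains to choose $i$. By optimality, $\Phi(F,X\cap N(F))\le\gamma y(F)$. So~\eqref{eq:split} gives
\[
\sum_i\Phi(Z_i,X_i)\ge\gamma\,y(Z\setminus F)-Y/t^2 .
\]
By~\ref{D1}--\ref{D3}, passing to the $K'$-states $(Z_i',X_i')$ lowers the left-hand side by at most
\[
5y(T^*\cap Z)+\frac{2Lw(H_2)}M+\frac{4rY}M\le\frac Y{50t}.
\]
Since $y(Z\setminus F)\ge Y/2$, we obtain
\[
\sum_i\Phi(Z_i',X_i')\ge\Bigl(\gamma-\frac1{4t}\Bigr)y(Z\setminus F)>0 .
\]
Finally, $\sum_iy(Z_i')\le y(Z\setminus F)$, and states with $Z_i'=\varnothing$ have potential zero. So some $Z_i'$ is non-empty and $(Z_i',X_i')$ has ratio at least $\gamma-1/(4t)$. This state and the set $T_i$ are as required.
\end{proof}

\end{document}
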